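\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[breaklinks]{hyperref}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\w}{\omega}
\newcommand{\kk}{\Bbbk}
\newcommand{\Ten}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\partial}
\newcommand{\Vect}{\mathcal{V}ec}
\newcommand{\Rep}{\mathcal{R}ep}
\newcommand{\Aut}{\underline{\mathrm{Aut}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\newcommand{\Def}[1]{\emph{#1}}
\newcommand{\point}[1]{\subsection{#1}}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\title{Pointed objects and the Tannakian formalism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the fundamental theorem on neutral Tannakian
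categories over an arbitrary field. The coordinate ring of the group is
defined as a filtered colimit, indexed by objects with a marked vector in
their fibre. The rule for equality in a filtered colimit then shows that
every stable subspace of a fibre comes from a subobject, and the theorem
follows in a few lines.

The same description gives the derivation on the coordinate ring in the
differential case, and with it the Tannakian formalism for linear
differential groups.
\end{abstract}
\maketitle

\section*{Introduction}
The purpose of this note is to deduce the Tannakian formalism from one
elementary fact: an element that vanishes in a filtered colimit already
vanishes at some stage.

Saavedra's theorem \cite{Saavedra} (Theorem~\ref{tan:main} below) identifies
a tensor category \(\Cc\) having a fibre functor \(\w\) with the category of
representations of the group scheme of automorphisms of \(\w\). Kamensky
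\cite[Theorems~2.8 and~4.5.5]{Kam} derived this theorem, and its analogue for
linear differential groups, from model theoretic internality. That method
needs characteristic \(0\) and identifies the points of the group only over
fields, and the equivalence of categories is only sketched. We prove both
theorems in every characteristic, for points in all algebras, and without
assuming that \(\Cc\) has a generator. The statements are known in this
strength; our contribution is the proof.

The main difficulty is to show that the group is large enough, so that the
only subspaces of \(\w X\) it preserves are the fibres of subobjects of
\(X\). In other words, one has to produce a morphism of \(\Cc\) from the
vanishing of a matrix coefficient. We choose a definition of the coordinate
ring that makes this automatic. The pairs \((X,x)\) with \(x\in\w X\) form a
cofiltered category, and we put
\[
  A=\varinjlim_{(X,x)}(\w X)^*.
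\]
The class of a linear form \(\xi\) is the coefficient \(g\mapsto\xi(gx)\). It
vanishes exactly when some morphism \((Y,y)\to(X,x)\) kills \(\xi\), and this
is the morphism we need. The product on \(A\), and the derivation in the
differential case, are each given by one formula.

We compare this with the existing proofs. Deligne and Milne \cite[\S2]{DM}
(see \cite{BR} for a detailed account) cut \(\Cc\) into subcategories
generated by one object. They construct a generator of each as an
intersection of transporters, and use it to identify the subcategory with a
category of modules. They then dualise and pass to a limit of coalgebras.
Deligne \cite{Deligne} and Sch\"appi \cite{Schappi}, who treat more general
situations, use Beck's comonadicity theorem. The closest earlier proof is
that of Joyal and Street \cite[\S7, Theorem~3]{JS}, expounded by Szyld
\cite[\S8]{Szyld}. It too works with matrix coefficients, and I claim no
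novelty for that plan, nor have I compared the two proofs line by line. There
the ring is introduced as a coend, by generators and relations, and the
coefficients are analysed afterwards (in Szyld's account, through the minimal
support of a linear form).

The simplification here is that this middle step disappears. We use no
subcategories, generators, supports, chain conditions, ind-objects or
comonads, and we verify no Hopf algebra axioms. The whole proof of Saavedra's
theorem is Section~\ref{alg}, together with the textbook facts proved in
Lemma~\ref{tan:reg}.

The ingredients, taken separately, are not new. Indexing by pointed objects
is Grothendieck's method in Galois theory \cite[Expos\'e~V]{SGA1}. That a
coend against a flat functor is a filtered colimit is standard, and appears
in the Tannakian setting in Szlach\'anyi \cite[\S2.1]{Szl}; see
also~\cite{Schappi}. Functions on the group are written as classes of triples
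in the theory of framed objects \cite{Gon}. The criterion for the vanishing
of a coefficient is proved for formal periods by H\"ormann \cite{Hor},
starting from generators and relations. The uses we make of graphs and of the
regular representation are classical. In the differential case, the theorem
and the idea of differentiating coefficients by prolongation are due to
Ovchinnikov \cite{Ov1,Ov2}. Reductions to the algebraic theorem appear
in~\cite{GGO} and~\cite{Kam2}.

Section~\ref{tan} contains the background and the statement.
Section~\ref{alg} proves the algebraic theorem, and Section~\ref{dif} the
differential one.

\point{A question}
For a fibre functor over a scheme \(S\), Deligne \cite[1.12]{Deligne} proves
that the groupoid of its automorphisms is faithfully flat over
\(S\times S\). We treat only the neutral case, where this issue does not
arise. Can a filtered colimit shorten that proof as well?

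\section{Tannakian categories}\label{tan}
This section fixes notation and contains nothing new. Throughout, \(\kk\) is
an arbitrary field, algebras are commutative \(\kk\)-algebras with unit, and
categories are essentially small. Tensor products of vector spaces are over
\(\kk\), and \(V^*\) is the linear dual. A linear map and its extensions of
scalars are denoted by the same letter.

\point{Filtered colimits}\label{tan:colim}
A filtered colimit \(A=\varinjlim U_j\) of vector spaces is also the colimit
of the underlying sets \cite[IX.1]{CWM}. Thus every element of \(A\) comes
from some \(U_j\), and an element of \(U_j\) vanishes in \(A\) only if a
transition map kills it. Applying this to a basis, we see that a
finite-dimensional subspace of \(U_j\) that vanishes in \(A\) is killed by a
single transition map.

\point{Representations}
Let \(H=\Spec B\) be an affine group scheme over \(\kk\). A
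\Def{representation} on a vector space \(V\) is an \(R\)-linear action of
\(H(R)\) on \(R\Ten V\), functorial in the algebra \(R\). The
finite-dimensional ones form the category \(\Rep_H\). A subspace \(W\) is
\Def{stable} if each \(H(R)\) preserves \(R\Ten W\). Images and preimages of
stable subspaces under equivariant maps are stable.

For \(v\in V\) and \(\xi\in V^*\), the \Def{coefficient} \(c_\xi(v)\in B\) is
the function \(h\mapsto\xi(hv)\). Its value at the identity is \(\xi(v)\). We
view \(B\) as a representation by \((hb)(g)=b(gh)\). The following facts are
standard \cite[Ch.~3]{Wat}.

\begin{lemma}\label{tan:reg}
Let \(V\) be an object of \(\Rep_H\).
\begin{enumerate}
\item\label{reg:equi} Each map \(c_\xi:V\to B\) is equivariant.
\item\label{reg:emb} \(V\) embeds equivariantly in \(B^n\), where
  \(n=\dim V\).
\item\label{reg:fin} Every \(b\in B\) is a coefficient of some object of
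  \(\Rep_H\).
\end{enumerate}
\end{lemma}
\begin{proof}
Both \(c_\xi(hv)\) and \(hc_\xi(v)\) are the function \(g\mapsto\xi(ghv)\),
which proves~\eqref{reg:equi}. For~\eqref{reg:emb}, let \(\xi\) run over a
basis of \(V^*\); evaluation at the identity shows that the resulting map is
injective.

For~\eqref{reg:fin}, write \(b(gh)=\sum_j b_j(g)e_j(h)\) with the \(e_j\)
linearly independent. Then
\(\sum_j b_j(g_1g_2)e_j(h)=\sum_j b_j(g_1)e_j(g_2h)\). Applying linear forms
dual to the \(e_j\) in the variable \(h\), we see that the span of the
\(b_j\) is stable. It contains \(b\) (take \(h=1\)), and \(b=c_\xi(b)\) when
\(\xi\) is evaluation at the identity.
\end{proof}

\point{Fibre functors}
By a \Def{tensor category} over \(\kk\) we mean a \(\kk\)-linear abelian
rigid symmetric monoidal category \(\Cc\), with \(\Ten\) bilinear and
\(\End(\one)=\kk\). A \Def{fibre functor} is an exact \(\kk\)-linear tensor
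functor \(\w\) from \(\Cc\) to the category \(\Vect_\kk\) of
finite-dimensional vector spaces. As recalled in \cite[2.6]{Kam}, such a
functor is faithful \cite[Prop.~1.19]{DM}. Being exact and faithful, it
reflects isomorphisms. We write \(f\) for \(\w(f)\), and identify
\(\w(X\Ten Y)\) with \(\w X\Ten\w Y\) and \(\w\one\) with \(\kk\).

For an algebra \(R\), let \(\Aut^\Ten(\w)(R)\) be the group of families
\(t=(t_X)\) of \(R\)-linear automorphisms of the modules \(R\Ten\w X\) that
are natural in \(X\) and satisfy
\begin{equation}\label{eq:tensor}
  t_{X\Ten Y}=t_X\Ten t_Y,\qquad t_\one=\id.
\end{equation}
If \(\Cc=\Rep_H\) and \(\w\) is the forgetful functor, each point of \(H\)
acts as such a family. This gives a homomorphism \(H\to\Aut^\Ten(\w)\).

\begin{theorem}[Saavedra]\label{tan:main}
Let \(\w\) be a fibre functor on a tensor category \(\Cc\) over \(\kk\).
\begin{enumerate}
\item\label{tan:rep} \(G=\Aut^\Ten(\w)\), as a functor on all
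  \(\kk\)-algebras, is an affine group scheme.
\item\label{tan:equiv} The action of \(G\) on the fibres makes \(\w\) a
  tensor equivalence \(\Cc\to\Rep_G\).
\item\label{tan:rec} If \(H\) is an affine group scheme, \(\Cc=\Rep_H\) and
  \(\w\) is the forgetful functor, then \(H\to G\) is an isomorphism.
\end{enumerate}
\end{theorem}

\section{The algebra associated with a fibre functor}\label{alg}
In this section we prove Theorem~\ref{tan:main}.

\point{Pointed objects}\label{alg:def}
A \Def{pointed object} is a pair \((X,x)\), with \(X\) in \(\Cc\) and
\(x\in\w X\). A morphism \((Y,y)\to(X,x)\) is a morphism \(f:Y\to X\) with
\(fy=x\). Since \(\w\) is left exact, this category has finite products and
equalisers, so it is cofiltered. We define
\[
  A=\varinjlim_{(X,x)}(\w X)^*,
\]
a filtered colimit with transition maps \(\xi\mapsto\xi f\). We denote by
\([X,x,\xi]\) the class of \(\xi\) at the stage \((X,x)\). Every element of
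\(A\) is a single such symbol, and for every \(f:Y\to X\) we have
\begin{equation}\label{eq:rel}
  [X,fy,\xi]=[Y,y,\xi f].
\end{equation}
The symbol is linear in \(\xi\) by definition. It is also linear in \(x\):
for \(\lambda\in\kk\), apply~\eqref{eq:rel} to \((\lambda,1):X\oplus X\to X\)
and to the two projections, to get
\[
  [X,\lambda x_1+x_2,\xi]=[X\oplus X,(x_1,x_2),(\lambda\xi,\xi)]
  =\lambda[X,x_1,\xi]+[X,x_2,\xi].
\]

We define a product by
\[
  [X,x,\xi]\,[Y,y,\eta]=[X\Ten Y,\,x\Ten y,\,\xi\Ten\eta].
\]
The right side is bilinear in \(\xi\) and \(\eta\). It is compatible with the
transition maps, by~\eqref{eq:rel} applied to tensor products of morphisms,
so the product is well defined. By~\eqref{eq:rel} applied to the constraints
of \(\Cc\), it is associative and commutative, with unit \([\one,1,\id]\).

\point{Proof of~\ref{tan:main}(\ref{tan:rep})}
Let \(R\) be an algebra. A linear map \((\w X)^*\to R\) is an element of
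\(R\Ten\w X\). Hence a linear map \(\varphi:A\to R\) is a choice of an
element \(t_Xx\in R\Ten\w X\) for each pointed object, subject to
\(t_X(fy)=f(t_Yy)\). The two are related by
\begin{equation}\label{eq:points}
  \varphi[X,x,\xi]=\xi(t_Xx).
\end{equation}
Since the symbol is linear in \(x\), each \(t_X\) extends uniquely to an
\(R\)-linear endomorphism of \(R\Ten\w X\). So the maps \(\varphi\)
correspond, functorially in \(R\), to natural families of such endomorphisms.
By the definition of the product, \(\varphi\) is an algebra homomorphism if
and only if \(t\) satisfies~\eqref{eq:tensor}.

Such a family is invertible. Indeed, \(\w\) takes the evaluation
\(X^\vee\Ten X\to\one\) to a perfect pairing, and naturality
and~\eqref{eq:tensor} give
\(\langle t_{X^\vee}u,t_Xx\rangle=\langle u,x\rangle\). So \(\det t_X\) is a
unit. Therefore \(G=\Spec A\).\qed

\medskip
The group \(G\) acts on each \(\w X\), making \(\w\) an exact faithful tensor
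functor \(\Cc\to\Rep_G\). By~\eqref{eq:points}, the coefficient \(c_\xi(x)\)
of \(\w X\) is \([X,x,\xi]\).

\begin{lemma}\label{alg:sub}
Every stable subspace \(W\) of \(\w X\) is the fibre of a subobject of \(X\).
\end{lemma}
\begin{proof}
Let \(x\in W\), and let \(W^\perp\subseteq(\w X)^*\) be the annihilator of
\(W\). Since \(W\) is stable, \([X,x,\xi]=0\) for all \(\xi\in W^\perp\).
By~\ref{tan:colim}, a single morphism \(f:(Y,y)\to(X,x)\) kills \(W^\perp\).
This says that \(x\in f(\w Y)\subseteq W\). Choose such a morphism for each
\(x\) in a basis of \(W\), and let \(F:\bigoplus Y\to X\) be their sum. Then
\(W=\im\w(F)=\w(\im F)\).
\end{proof}

\point{Proof of~\ref{tan:main}(\ref{tan:equiv})}
We show that \(\w:\Cc\to\Rep_G\) is full and essentially surjective.

Let \(u:\w X\to\w Y\) be equivariant. Its graph is stable, so it is \(\w Z\)
for a subobject \(Z\) of \(X\oplus Y\). Let \(p_X\) and \(p_Y\) be the
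projections from \(Z\). Then \(\w(p_X)\) is invertible, hence so is \(p_X\),
and \(u=\w(p_Yp_X^{-1})\).

Let \(V\) be an object of \(\Rep_G\), embedded in \(A^n\) by
Lemma~\ref{tan:reg}\eqref{reg:emb}. Any element \([X,x,\xi]\) of \(A\) is in
the image of the equivariant map \(c_\xi:\w X\to A\). Taking a direct sum
over the coordinates of the vectors in a basis of \(V\), we get an object
\(Y\) and an equivariant map \(q:\w Y\to A^n\) whose image contains \(V\).
By Lemma~\ref{alg:sub}, \(q^{-1}V=\w Z\) for some \(Z\subseteq Y\). By the
same lemma, \(\ker q=\w Z_0\) for some \(Z_0\subseteq Z\). Hence
\(V\cong\w(Z/Z_0)\).\qed

\point{Proof of~\ref{tan:main}(\ref{tan:rec})}
Let \(H=\Spec B\). By~\eqref{eq:points}, the map \(H\to G\) corresponds to
the homomorphism \(A\to B\) that sends \([X,x,\xi]\) to the coefficient
\(c_\xi(x)\) of the \(H\)-representation \(X\). It is surjective by
Lemma~\ref{tan:reg}\eqref{reg:fin}.

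Suppose that \(c_\xi(x)=0\). The kernel \(Y\) of \(c_\xi:X\to B\) is a
subrepresentation containing \(x\), and evaluation at the identity shows that
\(\xi\) vanishes on \(Y\). So \([X,x,\xi]=[Y,x,0]=0\). Since every element of
\(A\) is a single symbol, the homomorphism is injective.\qed

\section{Differential Tannakian categories}\label{dif}
We now show that a differential structure on \((\Cc,\w)\) puts a derivation
on the same algebra \(A\). We first recall the definitions of
\cite[\S4]{Kam}, in the form in which we use them. The characteristic remains
arbitrary.

\point{Differential fibre functors}
A \Def{differential structure} on \(\Cc\) is a tensor functor that assigns to
each object \(X\) a self-extension
\[
  0\to X\xrightarrow{\,i\,}\dd X\xrightarrow{\,\pi\,}X\to0,
\]
and to each morphism \(f\) a morphism \((f,\dd f,f)\) of extensions. The
tensor product of the extensions \(\dd X\) and \(\dd Y\) is the Baer sum of
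\(\dd X\Ten Y\) and \(X\Ten\dd Y\). This is the quotient of their fibre
product over \(X\Ten Y\) that identifies the two copies of \(X\Ten Y\). The
pair \((1\Ten\pi,\pi\Ten1)\) maps \(\dd X\Ten\dd Y\) into this fibre product,
so the tensor structure of the functor gives a morphism
\[
  \mu:\dd X\Ten\dd Y\to\dd(X\Ten Y).
\]
A differential structure determines a derivation \(\lambda\mapsto\lambda'\)
of \(\kk\), by \(\dd\lambda-\lambda=\lambda' i\pi\) on \(\dd\one\).

This derivation gives a differential structure on \(\Vect_\kk\). The space
\(\dd V\) receives a linear map \(i\) and an additive map \(d\) from \(V\),
and is universal for the relation
\[
  d(\lambda v)=\lambda'\,iv+\lambda\,dv.
\]
If \((e_j)\) is a basis of \(V\), then \((ie_j,de_j)\) is a basis of
\(\dd V\). We have \(\pi d=\id\) and \((\dd f)d=df\). The tensor structure
sends \(d(x\Ten y)\) to the class of \((dx\Ten y,\,x\Ten dy)\), so that
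\begin{equation}\label{eq:mu}
\begin{gathered}
  \mu(dx\Ten dy)=d(x\Ten y),\qquad \mu(ix\Ten iy)=0,\\
  \mu(ix\Ten dy)=\mu(dx\Ten iy)=i(x\Ten y).
\end{gathered}
\end{equation}

A \Def{differential tensor functor} is an exact tensor functor \(\w\) with
natural isomorphisms of extensions \(\w(\dd X)\cong\dd(\w X)\), compatible
with the tensor structures. It is a \Def{differential tensor equivalence} if
it is also an equivalence. A \Def{differential fibre functor} is a
\(\kk\)-linear differential tensor functor into \(\Vect_\kk\). For such a
functor we identify \(\w(\dd X)\) with \(\dd(\w X)\). The morphisms \(i\),
\(\pi\), \(\mu\) and \(\dd f\) of \(\Cc\) then act on fibres by the formulas
above.

A \Def{differential algebra} is an algebra \(R\) with a derivation extending
that of \(\kk\). For such \(R\), we extend \(d\) to \(R\Ten\w X\) by
\(d(r\Ten x)=r'\Ten ix+r\Ten dx\), and set
\[
  \Aut^\dd(\w)(R)=
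  \{t\in\Aut^\Ten(\w)(R) : t_{\dd X}\,d=d\,t_X\text{ for all }X\}.
\]

\point{Linear differential groups}\label{dif:groups}
A \Def{linear differential group} is a group-valued functor \(H\) on
differential algebras, represented by a differential algebra \(B\). Thus
\(B\) is a differential Hopf algebra (for finiteness, see
Remark~\ref{dif:fg}). A representation is a finite-dimensional space \(V\)
with functorial \(R\)-linear actions of \(H(R)\) on \(R\Ten V\), for
differential algebras \(R\).

By Yoneda's lemma, a representation is a matrix over \(B\) satisfying the
comodule identities, and these do not involve the derivation. Hence
\(\Rep_H=\Rep_{\Spec B}\) as tensor categories. The derivation enters through
the differential structure of \(\Rep_H\), in which \(H(R)\) acts on
\(R\Ten\dd V\) by the unique \(R\)-linear action commuting with \(i\) and
\(d\). The forgetful functor \(\w\) is then a differential fibre functor, and
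we have a homomorphism \(H\to\Aut^\dd(\w)\).

\begin{theorem}\label{dif:main}
Let \(\Cc\) be a tensor category over \(\kk\) with a differential structure,
and let \(\w\) be a differential fibre functor.
\begin{enumerate}
\item\label{dif:rep} \(G^\dd=\Aut^\dd(\w)\), as a functor on all differential
  algebras, is a linear differential group.
\item\label{dif:equiv} The action of \(G^\dd\) on the fibres makes \(\w\) a
  differential tensor equivalence \(\Cc\to\Rep_{G^\dd}\).
\item\label{dif:rec} If \(H\) is a linear differential group,
  \(\Cc=\Rep_H\) and \(\w\) is the forgetful functor, then \(H\to G^\dd\) is
  an isomorphism.
\end{enumerate}
\end{theorem}

Let \(G=\Spec A\) be as in Section~\ref{alg}. The theorem will follow from
Theorem~\ref{tan:main} and the next statement.

\begin{prop}\label{dif:der}
There is a derivation \(\delta\) of \(A\), extending that of \(\kk\), with
the following property. For every differential algebra \(R\), a point
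\(t\in G(R)\) lies in \(G^\dd(R)\) if and only if the corresponding
homomorphism \(\varphi:A\to R\) commutes with the derivations.
\end{prop}
\begin{proof}
For \(\xi\in(\w X)^*\), the universal property of \(\dd(\w X)\) gives a
unique linear form \(\xi^\sharp\) on it with
\[
  \xi^\sharp(ix)=\xi(x),\qquad \xi^\sharp(dx)=\xi(x)'.
\]
By uniqueness, \(\xi^\sharp\) is additive in \(\xi\), and
\((\xi f)^\sharp=\xi^\sharp\,\dd f\). Since \((\dd f)d=df\), the formula
\[
  \delta[X,x,\xi]=[\dd X,dx,\xi^\sharp]
\]
is compatible with the transition maps, and defines an additive map
\(A\to A\).

Let \(a=[X,x,\xi]\) and \(b=[Y,y,\eta]\). Evaluating on the four kinds of
vectors in~\eqref{eq:mu}, we find that
\[
  (\xi\Ten\eta)^\sharp\mu=\xi^\sharp\Ten\eta\pi+\xi\pi\Ten\eta^\sharp.
\]
Applying~\eqref{eq:rel} to \(\mu\), and then to \(\pi\), we obtain
\[
  \delta(ab)=
  [\dd X\Ten\dd Y,\,dx\Ten dy,\,\xi^\sharp\Ten\eta\pi+\xi\pi\Ten\eta^\sharp]
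  =\delta(a)b+a\delta(b).
\]
In particular \(\delta(1)=0\). For \(\lambda\in\kk\) we have
\((\lambda\xi)^\sharp=\lambda\xi^\sharp+\lambda'\xi\pi\), so
\(\delta(\lambda a)=\lambda\delta(a)+\lambda'a\). Thus \(\delta\) extends the
derivation of \(\kk\).

Now let \(t\in G(R)\). Since \(t\) commutes with \(i\), the map
\(t_{\dd X}d-d\,t_X\) is \(R\)-linear. Since \(t\) commutes with \(\pi\), its
composite with \(\pi\) is zero. So it equals \(i\,e_X\), for an \(R\)-linear
endomorphism \(e_X\) of \(R\Ten\w X\). The identity
\(\xi^\sharp(du)=\xi(u)'\) holds for all \(u\in R\Ten\w X\). Hence, for
\(a=[X,x,\xi]\), equation~\eqref{eq:points} gives
\[
  \xi(e_Xx)=\xi^\sharp(t_{\dd X}dx)-\xi^\sharp(d\,t_Xx)
  =\varphi(\delta a)-\varphi(a)'.
\]
So all the \(e_X\) vanish if and only if \(\varphi\) commutes with the
derivations.
\end{proof}

\point{Proof of Theorem~\ref{dif:main}}
By Proposition~\ref{dif:der}, \((A,\delta)\) represents \(G^\dd\). This
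proves~\eqref{dif:rep}.

Each \(G^\dd(R)\) is a subgroup of \(G(R)\), so the two groups induce the
same Hopf algebra structure on \(A\). By~\ref{dif:groups},
\(\Rep_{G^\dd}=\Rep_G\), and so \(\Cc\to\Rep_{G^\dd}\) is a tensor
equivalence by Theorem~\ref{tan:main}\eqref{tan:equiv}. The isomorphisms
\(\w(\dd X)\cong\dd(\w X)\) are equivariant, because points of \(G^\dd\)
commute with \(i\) and \(d\). This proves~\eqref{dif:equiv}.

In~\eqref{dif:rec}, let \(B\) represent \(H\). The map \(H\to G^\dd\) is
given by a homomorphism of differential algebras \(A\to B\).
By~\eqref{eq:points}, it sends each symbol to the corresponding coefficient.
It is therefore bijective, by Theorem~\ref{tan:main}\eqref{tan:rec} applied
to \(\Spec B\).\qed

\begin{remark}\label{dif:fg}
Suppose that the objects \(\dd^nQ\), for one object \(Q\), generate \(\Cc\)
under sums, tensor products, duals and subquotients. Then \(A\) is finitely
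generated as a differential algebra.

To see this, let \(T_X\) be the matrix of the universal point of \(G^\dd(A)\)
in a basis of \(\w X\). Let \(A_0\) be the differential subalgebra generated
by the entries of \(T_Q\) and by \((\det T_Q)^{-1}\). The objects \(X\) for
which \(T_X\) is an invertible matrix over \(A_0\) are closed under the four
operations above. They are also closed under \(\dd\), since in the basis
\((ie_j,de_j)\) we have
\[
  T_{\dd X}=\begin{pmatrix}T_X&\delta T_X\\0&T_X\end{pmatrix}.
\]
So they exhaust \(\Cc\), and \(A=A_0\). Thus \(G^\dd\) is a closed
differential subgroup of \(GL(\w Q)\). In characteristic \(0\), the Hopf
algebra \(A\) is reduced by Cartier's theorem \cite[11.4]{Wat}, and \(G^\dd\)
is a linear differential algebraic group in the classical sense.
\end{remark}

\end{document}
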